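\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ul}[1]{\underline{#1}}

\newcommand{\drawG}[3]{%
\begin{tikzpicture}[scale=.48,
  vx/.style={circle,fill=white,inner sep=0pt,minimum size=10pt,font=\scriptsize}]
\foreach \i in {0,...,3}{
  \begin{scope}[rotate=90*\i]
  \foreach \n/\t/\r in {a/0/7.5,b/-15/5.3,B/15/5.3,c/-13/4.1,C/13/4.1,%
    d/-22/3.1,D/22/3.1,e/0/2.2,p/45/4.7,q/45/3.4}{\coordinate (\n\i) at (\t:\r);}
  \end{scope}}
\coordinate (u) at (0,.9); \coordinate (v) at (0,-.9);
\foreach \i/\j in {0/1,1/2,2/3,3/0}{
  \draw[gray] (a\i)--(b\i)--(c\i)--(d\i)--(e\i)--(D\i)--(C\i)--(B\i)--(a\i)--(a\j)
    (c\i)--(C\i) (B\i)--(p\i)--(b\j) (D\i)--(q\i)--(d\j) (p\i)--(q\i);}
\draw[gray] (e0)--(e2) (D0)--(u)--(d2) (u)--(e1) (D2)--(v)--(d0) (v)--(e3);
\draw[blue,line width=1.8pt] #1--cycle;
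\draw[red,line width=1.8pt] #2--cycle;
\foreach \i in {0,...,3}{
  \foreach \n/\l in {a/a,b/b,B/b',c/c,C/c',d/d,D/d',e/e,p/p,q/q}{
    \node[vx] at (\n\i) {$\l_\i$};}}
\node[vx] at (u) {$u$}; \node[vx] at (v) {$v$};
\foreach \n in {#3}{\draw (\n) circle (.48);}
\end{tikzpicture}}

\title{A planar hypohamiltonian graph on 42 vertices,\\
from two pairs of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wiener and Araya showed that there is a planar hypohamiltonian graph on 42
vertices. We give a short, self-contained proof that needs no computer.
The Hamiltonian cycles of all 42 vertex-deleted subgraphs come, by symmetry
and a single switching rule, from two pairs of disjoint cycles.
\end{abstract}

\section{Introduction}

A graph $G$ is \emph{hypohamiltonian} if $G$ is not Hamiltonian but $G-w$ is
Hamiltonian for every vertex~$w$.

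\begin{theorem}[Wiener and Araya \cite{WA09,WA11}]
There is a planar hypohamiltonian graph on $42$ vertices.
\end{theorem}

\paragraph{Previous work.}
Thomassen \cite{T76} found the first planar hypohamiltonian graphs, the
smallest of order 105. Hatzel \cite{H} reached order 57, and Zamfirescu and
Zamfirescu \cite{ZZ} reached 48. After Wiener and Araya, Jooyandeh, McKay,
\"Osterg{\aa}rd, Pettersson and Zamfirescu \cite{J} generated by computer 25
examples of order 40 and 179 of order 42. The smallest known examples, due to
Tsai \cite{Ts}, have order 34. Durias et al.\ \cite{D} recently showed that
every order $n\ge36$ occurs.

For the small examples, non-Hamiltonicity follows quickly from Grinberg's
criterion \cite{G}. The work lies in the vertex-deleted subgraphs. In
\cite{WA09} they are left to Mathematica. In \cite{J,Ts} they are checked by
computer, and exhibiting the cycles is described as routine. The local
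modifications of \cite{D} transfer the property from one graph to another,
but need a verified graph to start from. Written out, the direct verification
is a list with one long cycle for each vertex, or for each orbit of vertices
under the symmetries of the graph.

\paragraph{What is new.}
We replace that list by two partitions of the vertex set into two cycles.
A two-line lemma turns one such partition into Hamiltonian cycles of many
different vertex-deleted subgraphs, at the cost of looking at one pentagon
for each. For the graph used here, the direct verification needs 42 cycles of
length 41, or 13 after using its symmetries. Our proof passes through the
vertex set twice and then inspects 13 pentagons.

Only the proof is new. Jooyandeh et al.\ \cite{J} showed that exactly seven
planar hypohamiltonian graphs of order 42 have one quadrilateral face and all
other faces pentagonal, and our graph must be one of them. It is a more
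symmetric variant of the Wiener--Araya graph, which is itself treated in the
appendix. The non-Hamiltonicity argument is Grinberg's, as in \cite{WA09}.
Joining two cycles by exchanging edges is a standard device; the contribution
is that two pairs of cycles suffice for the whole graph.

\section{Proof of the theorem}

\begin{lemma}
Let $A$ and $B$ be disjoint cycles that together contain all vertices of a
graph $G$. Suppose that $G$ has a $5$-cycle $xwyst$ such that $xwy$ is a path
in one of $A,B$ and $st$ is an edge of the other. Then $G-w$ is Hamiltonian.
\end{lemma}

\begin{proof}
Deleting the vertex $w$ and the edge $st$ from $A\cup B$ leaves an $x$--$y$
path and an $s$--$t$ path. The edges $ys$ and $tx$ join these into a
Hamiltonian cycle of $G-w$.
\end{proof}

We record such a 5-cycle as $x\,\ul{w}\,y\mid s\,t$.

\paragraph{The graph.}
See Figure~\ref{fig}. Subscripts are taken modulo 4. \emph{Block} $i$ consists
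of the two pentagons
\[
a_i\,b_i\,c_i\,c'_i\,b'_i \qquad\text{and}\qquad e_i\,d_i\,c_i\,c'_i\,d'_i,
\]
which share the edge $c_ic'_i$. Place the four blocks around a circle, with
$a_i$ pointing outwards, $e_i$ pointing inwards, and the primed side of block
$i$ facing block $i+1$. Fill the gap between blocks $i$ and $i+1$ with the
three pentagons
\[
a_i\,b'_i\,p_i\,b_{i+1}\,a_{i+1},\qquad
p_i\,b'_i\,c'_i\,d'_i\,q_i,\qquad
p_i\,b_{i+1}\,c_{i+1}\,d_{i+1}\,q_i,
\]
where $p_i$ and $q_i$ are new vertices. This gives a plane ring $H$ of 20
pentagons, with 40 vertices. Its outer boundary is $a_0a_1a_2a_3$, and its
hole is the 16-gon
\[
e_0\,d'_0\,q_0\,d_1\;e_1\,d'_1\,q_1\,d_2\;
e_2\,d'_2\,q_2\,d_3\;e_3\,d'_3\,q_3\,d_0 .
\]
Cut the hole into two 9-gons by the edge $e_0e_2$. Cut each 9-gon into three
pentagons by a new vertex: $u$ is joined to $d'_0,e_1,d_2$, and $v$ is joined
to $d'_2,e_3,d_0$. The result is a plane graph $G$ on 42 vertices in which
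every bounded face is a pentagon.

\begin{figure}[ht]
\centering
\drawG
{(p3)--(b0)--(c0)--(C0)--(B0)--(a0)--(a1)--(B1)--(C1)--(D1)--(q1)--(p1)--(b2)
 --(a2)--(a3)--(b3)--(c3)--(C3)--(B3)}
{(q3)--(d0)--(v)--(D2)--(e2)--(e0)--(D0)--(q0)--(p0)--(b1)--(c1)--(d1)--(e1)
 --(u)--(d2)--(c2)--(C2)--(B2)--(p2)--(q2)--(d3)--(e3)--(D3)}
{b0,q0,a0,B1,d1,u,p1,C2,a3,e3}\hfill
\drawG
{(a0)--(b0)--(c0)--(C0)--(B0)--(p0)--(q0)--(D0)--(u)--(e1)--(d1)--(c1)--(b1)
 --(a1)--(a2)--(B2)--(p2)--(b3)--(c3)--(C3)--(D3)--(q3)--(p3)--(B3)--(a3)}
{(B1)--(C1)--(D1)--(q1)--(d2)--(e2)--(e0)--(d0)--(v)--(e3)--(d3)--(q2)--(D2)
 --(C2)--(c2)--(b2)--(p1)}
{C3,e2,D2}
\caption{The graph $G$ with the cycles $A_1,B_1$ (left) and $A_2,B_2$ (right).
The cycles $A_j$ are blue and the cycles $B_j$ are red. The lemma is applied
at the circled vertices.}
\label{fig}
\end{figure}

\paragraph{$G$ is not Hamiltonian.}
A Hamiltonian cycle would be a 42-gon with no vertex inside it, cut by $k-1$
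chords into $k$ pentagons for some integer $k$. Counting the sides of these
pentagons gives $5k=42+2(k-1)$. So $3k=40$, which is impossible.

\paragraph{Every $G-w$ is Hamiltonian.}
The half-turn of the drawing is an automorphism of $G$; it adds 2 to all
subscripts. The reflection in the line $a_0a_2$ is also an automorphism; it
sends block $i$ to block $-i$, exchanging the primed and unprimed sides, and
sends $p_i,q_i$ to $p_{-i-1},q_{-i-1}$. Both exchange $u$ and $v$. It is
therefore enough to treat 13 vertices: $u$, one $p_i$, one $q_i$, and, for
each of the letters $a,b,c,d,e$, one vertex with even subscript and one with
odd subscript, primed or not.

The two cycles
\begin{align*}
A_1&= p_3\,b_0\,c_0\,c'_0\,b'_0\,a_0\,a_1\,b'_1\,c'_1\,d'_1\,q_1\,p_1\,
      b_2\,a_2\,a_3\,b_3\,c_3\,c'_3\,b'_3,\\
B_1&= q_3\,d_0\,v\,d'_2\,e_2\,e_0\,d'_0\,q_0\,p_0\,b_1\,c_1\,d_1\,e_1\,u\,
      d_2\,c_2\,c'_2\,b'_2\,p_2\,q_2\,d_3\,e_3\,d'_3,
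\end{align*}
of lengths 19 and 23, partition the vertex set. The lemma applies to them
with each of the faces
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
b'_0\,\ul{a_0}\,a_1\mid b_1\,p_0, &
a_2\,\ul{a_3}\,b_3\mid p_2\,b'_2, &
p_3\,\ul{b_0}\,c_0\mid d_0\,q_3, &
a_1\,\ul{b'_1}\,c'_1\mid c_1\,b_1,\\[5pt]
c_2\,\ul{c'_2}\,b'_2\mid a_2\,b_2, &
c_1\,\ul{d_1}\,e_1\mid d'_1\,c'_1, &
d_3\,\ul{e_3}\,d'_3\mid c'_3\,c_3, &\\[5pt]
q_1\,\ul{p_1}\,b_2\mid c_2\,d_2, &
d'_0\,\ul{q_0}\,p_0\mid b'_0\,c'_0, &
e_1\,\ul{u}\,d_2\mid q_1\,d'_1. &
\end{array}
\]
Only an odd $c$, an even $d$ and an even $e$ remain. The two cycles
\begin{align*}
A_2&= a_0\,b_0\,c_0\,c'_0\,b'_0\,p_0\,q_0\,d'_0\,u\,e_1\,d_1\,c_1\,b_1\,a_1\,
      a_2\,b'_2\,p_2\,b_3\,c_3\,c'_3\,d'_3\,q_3\,p_3\,b'_3\,a_3,\\
B_2&= b'_1\,c'_1\,d'_1\,q_1\,d_2\,e_2\,e_0\,d_0\,v\,e_3\,d_3\,q_2\,d'_2\,
      c'_2\,c_2\,b_2\,p_1,
\end{align*}
of lengths 25 and 17, also partition the vertex set. The lemma applies to them
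with the faces
\[
c_3\,\ul{c'_3}\,d'_3\mid e_3\,d_3,\qquad
q_2\,\ul{d'_2}\,c'_2\mid b'_2\,p_2,\qquad
d_2\,\ul{e_2}\,e_0\mid d'_0\,u .
\]
This proves the theorem. \qed

\paragraph{Remark.}
Thomassen's construction \cite{T74}, in the form stated in
\cite[Theorem~4.4]{J}, turns four planar hypohamiltonian graphs of orders
$n_1,\dots,n_4$, each with a vertex of degree 3, into a planar hypotraceable
graph of order $n_1+n_2+n_3+n_4-6$. Since $u$ has degree 3, four copies of $G$
give the order 162 obtained in \cite{WA09}.

\section*{Appendix: the Wiener--Araya graph}

This appendix is not needed for the theorem. Fill the hole of $H$ differently,
with two vertices $u,v$ and the edges
\[
e_1e_2,\quad e_3e_0,\quad ud'_0,\quad ue_1,\quad vd'_2,\quad ve_3,\quad uv .
\]
The resulting graph $W$ is the Wiener--Araya graph. (This description, from
which I took the ring $H$, is recalled from the SageMath generator
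\texttt{WienerArayaGraph}. No proof here depends on the identification.)
We show that $W$ is hypohamiltonian, using three pairs of cycles.

The half-turn is an automorphism of $W$. The faces in the hole are the
pentagons $d'_0q_0d_1e_1u$, $e_1d'_1q_1d_2e_2$, $ue_1e_2d'_2v$ and their
images under the half-turn. So $W$ is not Hamiltonian, by the same count as
before. Each of the following pairs of cycles partitions the vertex set of
$W$, and the lemma applies with the faces listed after it.

\medskip\noindent\emph{First pair} (lengths 16 and 26):
\begin{gather*}
p_3\,b_0\,c_0\,c'_0\,b'_0\,a_0\,a_1\,b'_1\,p_1\,b_2\,a_2\,a_3\,b_3\,c_3\,
c'_3\,b'_3,\\
q_3\,d_0\,e_0\,d'_0\,u\,v\,d'_2\,e_2\,e_1\,d_1\,q_0\,p_0\,b_1\,c_1\,c'_1\,
d'_1\,q_1\,d_2\,c_2\,c'_2\,b'_2\,p_2\,q_2\,d_3\,e_3\,d'_3;
\end{gather*}
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
b'_0\,\ul{a_0}\,a_1\mid b_1\,p_0, &
a_2\,\ul{a_3}\,b_3\mid p_2\,b'_2, &
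p_3\,\ul{b_0}\,c_0\mid d_0\,q_3, &
c'_3\,\ul{b'_3}\,p_3\mid q_3\,d'_3,\\[5pt]
b_1\,\ul{c_1}\,c'_1\mid b'_1\,a_1, &
c_2\,\ul{c'_2}\,b'_2\mid a_2\,b_2, &
q_1\,\ul{d_2}\,c_2\mid b_2\,p_1, &
c'_1\,\ul{d'_1}\,q_1\mid p_1\,b'_1,\\[5pt]
d_3\,\ul{e_3}\,d'_3\mid c'_3\,c_3, &
p_2\,\ul{q_2}\,d_3\mid c_3\,b_3. &&
\end{array}
\]

\noindent\emph{Second pair} (lengths 19 and 23):
\begin{gather*}
a_0\,b_0\,c_0\,c'_0\,b'_0\,p_0\,b_1\,a_1\,b'_1\,p_1\,b_2\,a_2\,b'_2\,p_2\,
q_2\,d_3\,c_3\,b_3\,a_3,\\
d_0\,e_0\,d'_0\,q_0\,d_1\,c_1\,c'_1\,d'_1\,q_1\,d_2\,c_2\,c'_2\,d'_2\,e_2\,
e_1\,u\,v\,e_3\,d'_3\,c'_3\,b'_3\,p_3\,q_3;
\end{gather*}
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
c_3\,\ul{b_3}\,a_3\mid b'_3\,c'_3, &
c'_0\,\ul{b'_0}\,p_0\mid q_0\,d'_0, &
q_0\,\ul{d_1}\,c_1\mid b_1\,p_0,\\[5pt]
d_0\,\ul{e_0}\,d'_0\mid c'_0\,c_0, &
b'_2\,\ul{p_2}\,q_2\mid d'_2\,c'_2, &
p_3\,\ul{q_3}\,d_0\mid c_0\,b_0.
\end{array}
\]

\noindent\emph{Third pair} (lengths 19 and 23):
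\begin{gather*}
a_0\,b'_0\,p_0\,b_1\,a_1\,a_2\,b_2\,c_2\,d_2\,e_2\,d'_2\,c'_2\,b'_2\,p_2\,
q_2\,d_3\,c_3\,b_3\,a_3,\\
b_0\,c_0\,c'_0\,d'_0\,q_0\,d_1\,c_1\,c'_1\,b'_1\,p_1\,q_1\,d'_1\,e_1\,u\,v\,
e_3\,e_0\,d_0\,q_3\,d'_3\,c'_3\,b'_3\,p_3;
\end{gather*}
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
b_0\,\ul{c_0}\,c'_0\mid b'_0\,a_0, &
c_1\,\ul{c'_1}\,b'_1\mid a_1\,b_1, &
c'_0\,\ul{d'_0}\,q_0\mid p_0\,b'_0,\\[5pt]
b'_3\,\ul{p_3}\,b_0\mid a_0\,a_3, &
e_1\,\ul{u}\,v\mid d'_2\,e_2. &
\end{array}
\]

The underlined vertices are $u$ and, for each of $a,b,b',c,c',d,d',e,p,q$, one
vertex with even subscript and one with odd subscript. They represent all 21
orbits of the half-turn, so $W$ is hypohamiltonian. \qed

\end{document}
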